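\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the quasiextremal theorem]
{A Short Proof of the Quasiextremal Theorem for a Radon-like Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{The operator}
Let $d\ge2$, and write $x=(x',x_d)\in\R^{d-1}\times\R$. This note concerns convolution with the natural measure on the paraboloid,
\[
Tf(x)=\int_{\R^{d-1}}f(x'-w,\,x_d-|w|^2)\,dw .
\]
Christ \cite{QE} described the pairs of sets that come within a factor $\eps$ of saturating the $L^{(d+1)/d}\to L^{d+1}$ inequality for $T$, with bounds polynomial in $\eps$. We give a short proof of his theorem, using only Plancherel's theorem, H\"older's inequality and linear algebra.

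\subsection{Incidences and quasiextremals}
Put
\[
\Theta(x,y)=x_d-y_d-|x'-y'|^2,\qquad
\cI=\{(x,y)\in\R^d\times\R^d:\Theta(x,y)=0\}.
\]
Points of $\cI$ are called incidences, and $\cT(E,F)=\langle T\chi_F,\chi_E\rangle$ measures the incidences lying in $E\times F$. A pair $(E,F)$ of sets of positive, finite measure is \emph{$\eps$-quasiextremal} if
\[
\cT(E,F)\ge\eps\,|E|^{d/(d+1)}|F|^{d/(d+1)} .
\]
The model pairs are the following.

\begin{definition}[\cite{QE}]\label{def:ball}
Fix a center $(\bar x,\bar y)\in\cI$, an orthonormal basis $e_1,\dots,e_{d-1}$ of $\R^{d-1}$, and positive numbers $\rho,r_j,r_j^\star$ with $r_jr_j^\star=\rho$ for each $j$. The \emph{ball} $\cB$ with these data consists of the $(x,y)\in\cI$ such that, for each $j$,
\begin{align}
|(x'-\bar x')\cdot e_j|&<r_j, & |\Theta(x,\bar y)|&<\rho,\label{eq:ballx}\\
|(y'-\bar y')\cdot e_j|&<r_j^\star, & |\Theta(\bar x,y)|&<\rho.\label{eq:bally}
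\end{align}
Its projections to the first and second factors are written $B$ and $B^\star$.
\end{definition}

\subsection{Main result}
The following is Theorem 1.2 of \cite{QE}.

\begin{theorem}[Christ]\label{thm:main}
For each $d\ge2$ there are $C,A<\infty$ such that for every $\eps>0$ and every $\eps$-quasiextremal pair $(E,F)$, some ball $\cB$ satisfies
\[
\cT(E\cap B,F\cap B^\star)\ge C^{-1}\eps^A\,\cT(E,F),
\qquad |B|\le|E|,\qquad |B^\star|\le|F| .
\]
\end{theorem}

The proof occupies \S\S\ref{sec:sym}--\ref{sec:proof}. It gives $A=2d^2(d+3)/(d-1)-1$, a value which we have not tried to optimize.

\subsection{A complement}
A remark following the theorem in \cite{QE} asserts that the factor $\eps^A$ can be deleted if $B,B^\star$ are allowed to be $C\eps^{-A}$ times larger than $E,F$. As printed, this is false. The correct statement has the form of Stovall's theorem for the sphere \cite[Theorem 2.1]{St}.

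\begin{proposition}\label{prop:large}
For each $d\ge2$ there are $C,A<\infty$ such that for every $\eps$-quasiextremal pair $(E,F)$, some ball with $|B|\le C\eps^{-A}|E|$ and $|B^\star|\le C\eps^{-A}|F|$ satisfies
\[
\cT(E\cap B,F\cap B^\star)\ge C^{-1}\eps^{(d+1)/(d-1)}\,\cT(E,F).
\]
The exponent $(d+1)/(d-1)$ cannot be decreased.
\end{proposition}

This is proved in \S\ref{sec:large}, which is not needed for Theorem~\ref{thm:main}.

Throughout, $n=d-1$. The letters $c,C$ stand for positive constants that depend only on $d$ and may vary from line to line.

\section{Comments}

\subsection{The method and its antecedents}
The proof in \cite[\S\S3--7]{QE} follows chains of exact incidences. It parametrizes subsets of $E,F$ by iterated refinement, approximates the fibers by convex sets through a stopping-time argument, and proves two Jacobian estimates, by inflation and by slicing. It then shows that the convex sets at successive stages are mutually dual, and ends with a covering lemma. Stovall \cite{St} adapted this scheme to the sphere, and Biswas \cite{Bi} proved an analogous theorem for the moment curve. We know of no earlier proof of Theorem~\ref{thm:main} by a different route.

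Our starting point is that when $|E|=|F|=1$, the \emph{approximate} incidences $|\Theta|\le1$ fill a fraction $c\eps^C$ of the whole product $E\times F$ (\S\ref{sec:thick}). They form a dense bipartite graph, so some $d$ points of $F$ have many common neighbors in $E$. In suitable coordinates these neighbors lie in an intersection of $d$ slabs, that is, in a parallelepiped (\S\ref{sec:sample}). Convexity therefore comes for free. Duality reduces to the fact that a steep hyperplane meets a cube in a set with small horizontal projection (\S\ref{sec:local}). The parametrization, stopping time, inflation, slicing and matching of convex sets all disappear. In exchange, we rely on Plancherel's theorem and on the exact bilinear structure of $\Theta$.

The individual devices are old. The $L^2$ identity in \S\ref{sec:thick} underlies the classical $L^p$ theory of the Radon transform \cite{OS}. Splitting at one well-chosen frequency is Bourgain's route to restricted weak type bounds \cite{Bo}, and reading the low frequencies as a count of thickened incidences is the high--low method of Guth, Solomon and Wang \cite{GSW}. The use of H\"older's inequality in \S\ref{sec:sample} is that of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}; see \cite{SS} for a related result on dense configurations of finitely many points and hyperplanes. Observation \eqref{eq:dep} is a form of the familiar selection of a basis of maximal volume. The coordinates, the symmetries, the removal of points with few incidences, and the idea of a final subdivision are taken from Christ's papers \cite{CCC,QE,Ex}.

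\subsection{Coordinates and symmetries}\label{sec:sym}
From now on we write $x=(u,s)$ and $y=(v,t)$, where
\[
u=x',\quad s=x_d-|x'|^2,\qquad v=y',\quad t=y_d+|y'|^2 .
\]
Both substitutions preserve Lebesgue measure. Now $\Theta(x,y)=s+2u\cdot v-t$, and $T$ and its transpose are
\[
Tf(u,s)=\int_{\R^n}f(v,s+2u\cdot v)\,dv,\qquad
T^*f(v,t)=\int_{\R^n}f(u,t-2u\cdot v)\,du .
\]
An incidence $(x,y)$ is determined by $(x,v)$, and $\cT(E,F)=\int_ET\chi_F=\int_FT^*\chi_E$ is the measure of $\cI\cap(E\times F)$ with respect to $dx\,dv$. Null sets do not affect $\cT$, so we take all sets to be Borel.

If $x$ satisfies \eqref{eq:ballx}, then $y=(\bar v,\bar t+\Theta(x,\bar y))$ is incident to $x$ and satisfies \eqref{eq:bally}. Thus $B$ is exactly the set defined by \eqref{eq:ballx}, and likewise $B^\star$ is the set defined by \eqref{eq:bally}. In particular,
\begin{equation}\label{eq:vol}
|B|=2^d\rho\prod_jr_j,\qquad |B^\star|=2^d\rho\prod_jr_j^\star .
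\end{equation}

We use two normalizations. First, for $a,b>0$ the dilations
\[
(u,s)\mapsto(au,abs),\qquad (v,t)\mapsto(bv,abt)
\]
permute the balls, and multiply $|E|$, $|F|$, $\cT(E,F)$ by $a^db$, $ab^d$, $(ab)^d$ respectively. Theorem~\ref{thm:main} and Proposition~\ref{prop:large} are invariant under them, and since $d\ge2$ we can arrange that $|E|=|F|=1$. Increasing $\eps$ only strengthens the conclusions. It therefore suffices to prove both results when
\begin{equation}\label{eq:norm}
|E|=|F|=1,\qquad \cT(E,F)=\eps .
\end{equation}

Second, define a \emph{plate} to be a set
\[
P=\{x=(u,s):\ u\in R,\ |\Theta(x,y^0)|\le1\},
\]
where $y^0=(v^0,t^0)$ is any point and $R\subset\R^n$ is a rectangular box of measure $1$, with any orientation. Write $R=u^0+\sum_j[0,\lambda_j]e_j$, with $\{e_j\}$ orthonormal and $\prod_j\lambda_j=1$. The substitution
\begin{equation}\label{eq:sym}
\begin{aligned}
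\tilde u_j&=\lambda_j^{-1}(u-u^0)\cdot e_j, &\qquad \tilde s&=s+2u\cdot v^0-t^0,\\
\tilde v_j&=\lambda_j\,(v-v^0)\cdot e_j, & \tilde t&=t-t^0-2u^0\cdot(v-v^0)
\end{aligned}
\end{equation}
preserves $\Theta$ and the measures $du,dv,dx,dy$, hence also $\cT$. It turns $P$ into
\[
P_0=[0,1]^n\times[-1,1].
\]
A ball with the standard basis and radii $r_j,r_j^\star$ in the new coordinates is a ball with basis $\{e_j\}$ and radii $\lambda_jr_j,\lambda_j^{-1}r_j^\star$ in the old ones.

\section{Thickening bound}\label{sec:thick}

Let $\Gamma(E,F)=\{(x,y)\in E\times F:|\Theta(x,y)|\le1\}$, a subset of $\R^{2d}$.

\begin{lemma}\label{lem:thick}
If $|E|,|F|\le1$, then $|\Gamma(E,F)|\ge c\,\cT(E,F)^{(d+1)/(d-1)}$.
\end{lemma}

\begin{proof}
Fix a bounded real function $\varphi$, supported in $[-1,1]$, with $\int\varphi=1$ and $\int t^k\varphi(t)\,dt=0$ for $1\le k\le n$. Then
\[
|1-\widehat\varphi(\tau)|\le C\min(1,|\tau|^n)\le C|\tau|^{n/2}.
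\]
For $0<h\le1$ write $\chi_F=f+g$, where $f$ is the convolution of $\chi_F$ with $h^{-1}\varphi(\cdot/h)$ in the variable $t$ alone. Then $Tf(x)=h^{-1}\int_F\varphi(\Theta(x,y)/h)\,dy$, so
\[
|\langle Tf,\chi_E\rangle|\le Ch^{-1}|\Gamma(E,F)| .
\]
Since $g\in L^1$, the function $s\mapsto Tg(u,s)$ is integrable for each $u$, and by Fubini's theorem its Fourier transform is $\widehat g(-2\tau u,\tau)$. Plancherel's theorem and the substitution $\xi=-2\tau u$ give
\[
\|Tg\|_2^2
=\iint\frac{|1-\widehat\varphi(h\tau)|^2}{|2\tau|^{n}}\,
|\widehat{\chi_F}(\xi,\tau)|^2\,d\xi\,d\tau\le Ch^n .
\]
Hence, by the Cauchy--Schwarz inequality,
\[
\cT(E,F)\le Ch^{-1}|\Gamma(E,F)|+Ch^{(d-1)/2}.
\]
Take $h=|\Gamma(E,F)|^{2/(d+1)}\le1$, or let $h\to0$ if $|\Gamma(E,F)|=0$.
\end{proof}

\section{Sampling bound}\label{sec:sample}

Any $d$ vectors in $\R^n$ satisfy a nontrivial linear relation. Dividing it by a coefficient of largest modulus, we see that
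\begin{equation}\label{eq:dep}
\begin{gathered}
\text{among any $d$ vectors in $\R^n$, one is a linear combination}\\
\text{of the others with coefficients in $[-1,1]$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:sample}
If $|E|,|F|\le1$, then $|E\cap P|\ge c\,|\Gamma(E,F)|^{d+1}$ for some plate $P$.
\end{lemma}

\begin{proof}
We may assume that $\gamma=|\Gamma(E,F)|$ is positive. Let
\[
X=\{(x,y^0,\dots,y^d)\in E\times F^{d+1}:\ |\Theta(x,y^i)|\le1\text{ for all }i\}.
\]
By H\"older's inequality and $|E|\le1$,
\[
|X|=\int_E\big|\{y\in F:|\Theta(x,y)|\le1\}\big|^{d+1}dx\ge\gamma^{d+1}.
\]
Write $y^i=(v^i,t^i)$ and $w^i=v^i-v^0$, and let $W$ be the $n\times n$ matrix with columns $w^1,\dots,w^n$. The set $X$ is invariant under permutations of $y^1,\dots,y^d$. So by \eqref{eq:dep}, the subset $X'$ on which $w^d\in W[-1,1]^n$ has measure at least $\gamma^{d+1}/d$. Since $|F|\le1$, we can fix $y^0,\dots,y^n$ so that the corresponding section of $X'$, a set of pairs $(x,y^d)$, has measure at least $\gamma^{d+1}/d$. Put
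\[
\Delta=|\det W|,\qquad S=\{x:|\Theta(x,y^i)|\le1\text{ for }0\le i\le n\}.
\]

In this section of $X'$ we have $x\in E\cap S$ and $y^d\in F$. Moreover $v^d$ lies in a parallelepiped of measure $2^n\Delta$, and once $x$ and $v^d$ are given, $t^d$ lies in an interval of length $2$. Therefore
\begin{equation}\label{eq:ES}
|E\cap S|\cdot\min(1,\Delta)\ge c\gamma^{d+1},
\end{equation}
and in particular $\Delta>0$.

For $x\in S$, subtracting $\Theta(x,y^0)$ from $\Theta(x,y^i)$ gives $|2u\cdot w^i-(t^i-t^0)|\le2$ for $1\le i\le n$. Thus $W^{\mathsf T}u$ lies in a fixed Euclidean ball of radius $\sqrt n$, and $u$ lies in a fixed ellipsoid of measure $C/\Delta$. The rectangular box circumscribed along its principal axes also has measure $C/\Delta$. Cutting or lengthening one side, we cover this box by $\lceil C/\Delta\rceil$ boxes of measure $1$. Since $|\Theta(x,y^0)|\le1$ on $S$, it follows that $S$ is covered by at most $C/\min(1,\Delta)$ plates. By \eqref{eq:ES}, one of them satisfies $|E\cap P|\ge c\gamma^{d+1}$.
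\end{proof}

\section{From a plate to a ball}\label{sec:local}

\begin{lemma}\label{lem:local}
If $G$ is contained in a plate and $|F|\le1$, then some ball with $|B|,|B^\star|\le1$ satisfies
$\cT(G\cap B,F\cap B^\star)\ge c\,\cT(G,F)^{2d}$.
\end{lemma}

\begin{proof}
We may assume that $\theta=\cT(G,F)>0$. By \eqref{eq:sym} it suffices to treat $G\subset P_0$ and to find a ball with the standard basis. Integrating first in a variable $u_j$ for which $|v_j|=|v|_\infty$, we obtain
\begin{equation}\label{eq:steep}
T^*\chi_{P_0}(v,t)=\big|\{u\in[0,1]^n:|t-2u\cdot v|\le1\}\big|
\le\min(1,|v|_\infty^{-1}).
\end{equation}
Hence $\theta\le1$, and if $M=2/\theta$, the incidences in $G\times F$ with $|v|_\infty>M$ have measure at most $|F|/M\le\theta/2$. The remaining ones have $(x,v)\in P_0\times[-M,M]^n$.

Cut $P_0$ into at most $CM^d$ cubes of side at most $(10dM)^{-1}$, and cut $[-M,M]^n$ into at most $CM^n$ cubes of side at most $\frac14$. For some product of two such cubes, the set $J$ of incidences in $G\times F$ with $(x,v)$ in that product has measure at least $c\theta M^{-(2d-1)}\ge c\theta^{2d}$.

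Fix $(\bar x,\bar y)\in J$. For every $(x,y)\in J$, the equations $\Theta(\bar x,\bar y)=\Theta(x,y)=0$ give
\[
\Theta(x,\bar y)=(s-\bar s)+2(u-\bar u)\cdot\bar v,\qquad
\Theta(\bar x,y)=(\bar s-s)+2(\bar u-u)\cdot v .
\]
Both have modulus at most $(1+2nM)/(10dM)<\frac14$. So $J$ lies in the ball with center $(\bar x,\bar y)$, the standard basis, $r_j=r_j^\star=\frac12$ and $\rho=\frac14$. This ball satisfies $\cT(G\cap B,F\cap B^\star)\ge c\theta^{2d}$, and $|B|=|B^\star|=\frac12$ by \eqref{eq:vol}.
\end{proof}

\section{Combining the three bounds}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:norm}, and let
\[
E_1=\{x\in E:T\chi_F(x)\ge\eps/2\}.
\]
Then $\cT(E\setminus E_1,F)\le\eps/2$, so $\cT(E_1,F)\ge\eps/2$. Lemmas~\ref{lem:thick} and~\ref{lem:sample}, applied to $(E_1,F)$, give a plate $P$ such that $G=E_1\cap P$ has measure at least $c\eps^{(d+1)^2/(d-1)}$. By the definition of $E_1$,
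\[
\cT(G,F)\ge\tfrac12\eps|G|\ge c\eps^{d(d+3)/(d-1)} .
\]
Lemma~\ref{lem:local} now gives a ball with $|B|\le1=|E|$, $|B^\star|\le1=|F|$ and
\[
\cT(E\cap B,F\cap B^\star)\ge c\eps^{2d^2(d+3)/(d-1)}=c\eps^A\,\cT(E,F).\qedhere
\]
\end{proof}

\section{On larger balls}\label{sec:large}

Here we prove Proposition~\ref{prop:large}. Write $Q_K=[-K,K]^d$, in the coordinates $(u,s)$ or $(v,t)$.

\subsection{The exponent cannot be decreased}
Let $L>2d$, and let each of $E,F$ be the union of the cubes $Q_1+(0,kL)$, $1\le k\le N$. If $x,y$ lie in cubes with different indices, then $|\Theta(x,y)|\ge L-2d$. Hence $\cT(E,F)=N\cT(Q_1,Q_1)$, and $(E,F)$ is $\eps$-quasiextremal with $\eps=cN^{-(d-1)/(d+1)}$.

For any ball and any $(x,y)\in B\times B^\star$,
\[
|\Theta(x,y)|=|\Theta(x,\bar y)+\Theta(\bar x,y)+2(u-\bar u)\cdot(v-\bar v)|\le2d\rho .
\]
So a ball that captures more than the fraction $1/N=C\eps^{(d+1)/(d-1)}$ of the incidences has $2d\rho\ge L-2d$. By \eqref{eq:vol}, $|B||B^\star|=4^d\rho^{d+1}$. This tends to infinity with $L$, while $\eps,|E|,|F|$ stay fixed.

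\subsection{The exponent is attained}
Assume \eqref{eq:norm}. Lemma~\ref{lem:thick} shows that $\eps\le C$. Let $K\ge1$. As in \eqref{eq:steep}, $T^*\chi_{Q_K}(y)$ is at most $CK^n/(1+|v|)$, and it vanishes unless $|y|\le CK(1+|v|)$. It is therefore at most $CK^d/|y|$. The same reasoning applies to $T$, so
\begin{equation}\label{eq:tail}
\cT(Q_K,F\setminus Q_L)+\cT(E\setminus Q_L,Q_K)\le CK^d/L .
\end{equation}

With $E_1$ as in \S\ref{sec:proof}, put
\[
F_1=\{y\in F:T^*\chi_{E_1}(y)\ge\eps/4\},\qquad
E_2=\{x\in E_1:T\chi_{F_1}(x)\ge\eps/8\}.
\]
Then $\cT(E_2,F_1)\ge\eps/8$. By Lemmas~\ref{lem:thick} and~\ref{lem:sample} and the substitution \eqref{eq:sym}, we may assume that $G=E_2\cap P_0$ has measure at least $c\eps^C$. Let $\theta=\cT(G,F_1)\ge\eps|G|/8$. We choose in turn three numbers $1\le K\le L\le M\le C\eps^{-C}$, using \eqref{eq:tail} each time.

Choose $K$ so that $\cT(G,F\setminus Q_K)\le\theta/4$. By Chebyshev's inequality, we can then choose $L$ so that
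\[
Z=\{y\in Q_K:T^*\chi_{E\setminus Q_L}(y)>\eps/8\}
\]
has measure at most $\theta/4$. By \eqref{eq:steep}, $\cT(G,Z)\le\theta/4$. Put $H=(F_1\cap Q_K)\setminus Z$ and $E'=E_1\cap Q_L$. Then $T^*\chi_{E'}\ge\eps/8$ on $H$. Also $\cT(G,H)\ge\theta/2$, so $T\chi_H\ge\eps/16$ at some point $(\bar u,\bar s)\in G$. In other words, the sets
\[
V=\{v:(v,\bar s+2\bar u\cdot v)\in H\},\qquad
U_v=\{w:(\bar u+w,\bar s-2w\cdot v)\in E'\}
\]
satisfy $|V|\ge\eps/16$, and $|U_v|\ge\eps/8$ for $v\in V$.

At this one point we borrow the inflation map of \cite[\S6]{QE}. Write a point of $(E')^n$ as $(\bar u+w^i,s^i)_{i=1}^n$, let $W$ have columns $w^i$, and for invertible $W$ substitute $s^i=\bar s-2w^i\cdot v$. This gives
\[
|E'|^n\ge\int_V\int_{(U_v)^n}2^n|\det W|\,dW\,dv
\ge\frac1d\int_V|U_v|^d\,dv\ge c\eps^{d+1}.
\]
The middle inequality follows from \eqref{eq:dep} and symmetry, because $2^n|\det W|$ is the measure of $W[-1,1]^n$.

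Since $E'\subset E_1$, we conclude that $\cT(E',F)\ge c\eps\cdot\eps^{(d+1)/(d-1)}$. Choose $M$ so that $\cT(E',F\cap Q_M)\ge\frac12\cT(E',F)$. The ball with center $(0,0)$, the standard basis and $r_j=r_j^\star=2M$ has both projections containing $Q_M$, and $|B|=|B^\star|=CM^{d+1}\le C\eps^{-C}$. This proves Proposition~\ref{prop:large}. \qed

\end{document}
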